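# Hard-core bipolarons in the Rydberg-dressed extended Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has found that two soft-core impurities bind in a chain of hard-core bosons with nearest-neighbor repulsion, and has suggested that hard-core impurities do not. We prove that at strong impurity-bath coupling the bipolaron exists in the thermodynamic limit in both phases of the bath, and that it can survive an infinite on-site repulsion between the impurities. For equal masses, an arbitrarily weak bath repulsion binds two hard-core impurities once the particles or holes that they trap are dilute enough. In a strongly repulsive superfluid we obtain the binding energy in closed form, for any mass ratio and for any number of hard-core impurities. Deep in the charge density wave, hard-core impurities bind when they are heavier than the bosons. All error bounds are uniform in the system size.

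## I. Introduction

An impurity deforms the quantum medium around it and becomes a polaron. Two polarons may attract strongly enough to form a bipolaron, as has been studied in Bose-Einstein condensates [1], one-dimensional gases [2,3] and optical lattices [4]. Rydberg dressing now provides a chain of hard-core bosons with nearest-neighbor interactions [5], a medium with both a superfluid (SF) and a charge density wave (CDW) phase.

Domínguez-Castro, Santos and Peña Ardila [6] studied impurities in this medium with the density matrix renormalization group on 80 sites. They found that two soft-core impurities with no direct interaction bind in both phases. They found no binding of hard-core impurities in the range they explored, and suggested that the bipolaron relies on an induced contact attraction.

Related models hint that a contact attraction may be unnecessary. Spinless fermions have been found numerically to pair in soft-core Bose-Hubbard baths [7,8]. Defects in one-dimensional liquids feel Casimir forces [9,10]. In the Falicov-Kimball model, and in the Hubbard model with one very heavy species, the heavy particles provably segregate because each boundary costs the light particles energy [11]. We borrow this boundary-energy mechanism and show that it works here even for impurities as light as the bosons.

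In this work we allow an arbitrary on-site repulsion between the impurities and prove three results at strong impurity-bath coupling.

1. For equal masses and every bath repulsion $V>0$, hard-core impurities bind at low density of the trapped particles or holes. This fails at $V=0$.
2. For large $V$, the SF binding energy has a closed form. For hard-core impurities it reaches $1-2/\pi$ times the boson hopping.
3. Deep in the CDW, soft-core impurities bind for every mass ratio, and hard-core impurities bind when they are heavier than the bosons. We find both energies to leading order.

Section II defines the model, and Sec. III gives the energy of the medium when it is cut open. Section IV shows how a strongly coupled impurity produces such a cut. Section V proves the three results, and Sec. VI concludes. The appendices contain the supporting derivations.

## II. Model

We take $N$ hard-core bosons and $m$ bosonic impurities on a ring of $L$ sites, with $\hat H=\hat H_B+\hat H_I+\hat H_{BI}$ and

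$$
\begin{aligned}
\hat H_B&=-t_B\sum_i(\hat b_i^\dagger\hat b_{i+1}+\text{h.c.})+V\sum_i\hat n_{B,i}\hat n_{B,i+1},\\
\hat H_I&=-t_I\sum_i(\hat a_i^\dagger\hat a_{i+1}+\text{h.c.})+\frac{U_{II}}2\sum_i\hat n_{I,i}(\hat n_{I,i}-1),\\
\hat H_{BI}&=U\sum_i\hat n_{I,i}\hat n_{B,i}.
\end{aligned}\tag{1}
$$

Here $t_B,t_I>0$, $V\ge0$ and $0\le U_{II}\le\infty$. We write $\tau=t_B+t_I$. The soft-core and hard-core impurities of Ref. [6] are the cases $U_{II}=0$ and $U_{II}=\infty$.

Let $E_m$ be the ground-state energy with $m$ impurities. As in Ref. [6], a bipolaron forms when

$$
E_{\rm Bip}=E_2-2E_1+E_0\tag{2}
$$

is negative. Since $E_{\rm Bip}$ is nondecreasing in $U_{II}$, binding of hard-core impurities implies binding for every $U_{II}$.

We let $L\to\infty$ with $N/L\to n_B$ and drop terms that vanish in this limit. Our estimates thus hold for both the upper and the lower limit of $E_{\rm Bip}$. No implied constant depends on $L$.

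Exchanging bosons and holes gives $E_m(N,U)=E_m(L-N,-U)+mU+V(2N-L)$. Hence $E_{\rm Bip}$ is invariant under

$$
(n_B,U)\to(1-n_B,-U).\tag{3}
$$

We call $U(n_B-\tfrac12)>0$ the *trapping branch*. There the impurity attracts the minority species, which is bosons below half filling and holes above it. The minority density is $\nu=\min(n_B,1-n_B)$.

All off-diagonal elements of $\hat H$ in the occupation basis are nonpositive. By the Perron-Frobenius theorem, any strictly positive eigenvector is a ground state. In a sector connected by hopping, the ground state is unique and positive, and its energy is real analytic in the parameters.

## III. Bosonic medium

The bath is a CDW for $n_B=1/2$ and $V>2t_B$, and is otherwise superfluid. We need its energy to order one in $L$.

Let $F(\ell,M;h)$ be the ground-state energy of $M$ bosons on an open chain of $\ell$ sites with a potential $h$ on each end site. We omit $h$ when it is zero. Trial states with one site kept empty give

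$$
\begin{aligned}
F(\ell+1,M)&\le F(\ell,M),\\
F(\ell_1+\ell_2+1,M_1+M_2)&\le F(\ell_1,M_1)+F(\ell_2,M_2).
\end{aligned}\tag{4}
$$

We use two regimes:

- the *dilute regime*, with $0<n_B<1/10$, $V\ge0$ and $h>-t_B$;
- the *strongly repulsive regime*, with $0<n_B<1/2$, $V\ge8t_B$ and $h=0$.

Appendix A shows that in both regimes, for fixed integers $a$ and $b$,

$$
F(L-a,N-b;h)=E_0+t_B+(a-1)P-\left(b-\tfrac12\right)\mu+R_h .\tag{5}
$$

Here $P$ is the pressure, $\mu$ is the chemical potential, and $R_h$ is a boundary term independent of $a$ and $b$.

In the dilute regime,

$$
\mu=-2t_B+\pi^2t_Bn_B^2+O(n_B^3),\qquad P=O(n_B^3),\qquad R_h=O(n_B^3).\tag{6}
$$

In the strongly repulsive regime, set $k=\pi n_B/(1-n_B)$. Up to errors $O(t_B^2/V)$,

$$
P=\frac{2t_B}{\pi}(\sin k-k\cos k),\qquad \mu=P-2t_B\cos k,\qquad R_0=-\tfrac32P.\tag{7}
$$

## IV. Single impurity

We first reduce the problem to infinite coupling. The argument works for any $m$ and any filling, so we give it in general.

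Take $U<0$, and let $\hat\Pi$ project onto configurations in which every impurity sits on a boson. Let $E_m^\infty$ be the lowest eigenvalue of $\hat\Pi(\hat H_B+\hat H_I)\hat\Pi$ on that subspace. We claim that for $|U|>2m\tau$ and every $V$,

$$
E_m^\infty-\frac{4m^2\tau^2}{|U|-2m\tau}\le E_m-mU\le E_m^\infty .\tag{8}
$$

The upper bound is variational and holds for all $U$.

For the lower bound we first estimate $E_m^\infty$. Let $\psi_0>0$ be the normalized bath ground state. For a set $X$ of $m$ sites put $\chi_X=\prod_{i\in X}\hat n_{B,i}$. The eigenvalue equation for $\psi_0$ gives

$$
\langle\chi_X\psi_0|\hat H_B-E_0|\chi_X\psi_0\rangle
=t_B\sum_{\{\sigma,\sigma'\}}\psi_0(\sigma)\psi_0(\sigma')\,[\chi_X(\sigma)-\chi_X(\sigma')]^2,
$$

where the sum runs over unordered pairs of configurations joined by one hop.

Summing the square over $X$ gives $2\binom{N-1}{m-1}$. Each configuration has at most $2N$ neighbors, so $\sum_{\{\sigma,\sigma'\}}\psi_0(\sigma)\psi_0(\sigma')\le N$. The total over $X$ is therefore at most $2mt_B\binom Nm$, while $\sum_X\|\chi_X\psi_0\|^2=\binom Nm$. Placing the impurities on the best set $X$ yields

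$$
E_m^\infty\le E_0+2mt_B .
$$

We also have $\hat H_B+\hat H_I\ge E_0-2mt_I$. On the range of $1-\hat\Pi$, the operator $\hat H-mU$ is thus at least $E_m^\infty+|U|-2m\tau$.

The two subspaces are coupled only by impurity hopping and by boson hopping across the at most $2m$ bonds that touch an impurity. This coupling has norm at most $2m\tau$. A normalized state $\Psi$ with $x=\|(1-\hat\Pi)\Psi\|$ therefore satisfies

$$
\langle\hat H-mU\rangle\ge E_m^\infty-4m\tau x+(|U|-2m\tau)x^2 .
$$

Minimizing over $x$ proves Eq. (8).

For $U>0$, particle-hole symmetry gives the same bounds without the shift $mU$. In that case $\hat\Pi$ forbids an impurity to share a site with a boson. For either sign,

$$
E_{\rm Bip}=E^\infty_{\rm Bip}+O(\tau^2/|U|),\qquad E^\infty_{\rm Bip}=E_2^\infty-2E_1^\infty+E_0.\tag{9}
$$

At $U=-\infty$, a boson that carries an impurity cannot hop. We call such a boson *pinned*. The impurity can still move to a neighboring boson. Since $\hat a_i^\dagger\hat a_{i+1}+\text{h.c.}\le\hat n_{I,i}+\hat n_{I,i+1}$, the projected impurity hopping obeys

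$$
-t_I\sum_i\hat n_{B,i}\hat n_{B,i+1}(\hat a_i^\dagger\hat a_{i+1}+\text{h.c.})
\ge-t_I\sum_i\hat n_{B,i}\hat n_{B,i+1}(\hat n_{I,i}+\hat n_{I,i+1}).\tag{10}
$$

We thus obtain a lower bound by freezing the impurities and letting each one reduce $V$ by $t_I$ on its two bonds. A single frozen impurity cuts the ring, so

$$
E_1^\infty\ge F(L-1,N-1;V-t_I).\tag{11}
$$

For an upper bound, freeze the pattern $\circ\bullet\circ\bullet\cdots\bullet\circ$ on $2m+1$ sites, with one impurity on each of its $m$ bosons. The rest of the ring is an open chain, and

$$
E_m^\infty\le F(L-2m-1,N-m).\tag{12}
$$

At low density, Eqs. (5) and (6) show that the two bounds on $E_1^\infty$ agree up to $O(n_B^3)$ whenever $V-t_I>-t_B$. Although the impurity is mobile, it costs as much energy as a hard wall.

## V. Two impurities

Two nearby impurities cut the medium only once, and so save the energy of one cut. We first make this precise at low density.

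**Theorem 1 (dilute superfluid).** *Fix $t_B$, $t_I$ and $V\ge0$ with $V>t_I-t_B$. There is a constant $C$ such that on the trapping branch, for $0<\nu<1/10$, $|U|>2\tau$ and every $U_{II}\in[0,\infty]$,*

$$
E_{\rm Bip}\le-\frac{\pi^2}{2}t_B\nu^2+C\nu^3+\frac{8\tau^2}{|U|-2\tau}.\tag{13}
$$

*For hard-core impurities and $V\ge t_I$, the leading term is exact:*

$$
E_{\rm Bip}=-\frac{\pi^2}2t_B\nu^2+O(\nu^3)+O(\tau^2/|U|).
$$

*Proof.* By Eq. (3) we may take $U<0$ and $n_B=\nu$. Equations (5), (11) and (12) give

$$
E^\infty_{\rm Bip}\le-t_B-\tfrac12\mu+4P+R_0-2R_{V-t_I}.
$$

Equations (6) and (8) now imply Eq. (13).

For the converse, hard-core impurities cannot hop across a bond that joins two pinned bosons, so such a bond may be omitted from Eq. (10). If $V\ge t_I$, all the reduced interactions are then nonnegative and may be dropped. Joining the two open segments by Eq. (4) gives $E_2^\infty\ge F(L-1,N-2)$. Together with Eq. (12) for $m=1$, this yields

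$$
E^\infty_{\rm Bip}\ge-t_B-\tfrac12\mu-4P-R_0 .
$$

Equations (6) and (9) finish the proof. ∎

For equal masses, the hypothesis is simply $V>0$. Any bath repulsion therefore binds hard-core impurities, provided $\nu$ is small and $|U|\gg t_B/\nu^2$. This includes repulsive $U$ at high filling. The hypothesis cannot be removed, because $E^\infty_{\rm Bip}=0$ for equal-mass hard-core impurities at $V=0$ (Appendix C).

A strongly repulsive bath allows us to treat every superfluid filling. Define

$$
\varepsilon(k)=t_B\left[1-\cos k-\frac2\pi(\sin k-k\cos k)\right],\qquad k=\frac{\pi\nu}{1-\nu}.\tag{14}
$$

We have $\varepsilon(0)=\varepsilon(\pi)=0$ and $\varepsilon'(k)=t_B(1-2k/\pi)\sin k$. Hence $\varepsilon>0$ for all $0<\nu<1/2$. Its maximum is $(1-2/\pi)t_B\approx0.36\,t_B$, at $\nu=1/3$.

**Theorem 2 (strongly repulsive superfluid).** *Fix $0<\nu<1/2$. On the trapping branch, for large $V/\tau$ and $|U|/\tau$ and every $U_{II}\in[0,\infty]$,*

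$$
E_{\rm Bip}=\min\{\,U_{II}-t_B(1+\cos k),\;-\varepsilon(k)\,\}+O\!\left(\frac{\tau^2}V+\frac{\tau^2}{|U|}\right).\tag{15}
$$

*For any fixed number $m$ of hard-core impurities, with an error of the same order,*

$$
E_m-mE_1+(m-1)E_0=-(m-1)\,\varepsilon(k).\tag{16}
$$

*Proof.* Take $U<0$ and $n_B=\nu$, and freeze the impurities by Eq. (10). Suppose that they pin $q\le m$ bosons. For $V\ge2mt_I$, every bond touching a pinned boson keeps a repulsion of at least $V/2$.

Call an unpinned site next to a pinned boson an *edge site*. There are at most $2q$ edge sites. Each has a potential of at least $V/2$ and at most one bond with hopping. For an edge site $x$ with unpinned neighbor $y$, diagonalizing a $2\times2$ matrix gives

$$
\tfrac V4\,\hat n_{B,x}-t_B(\hat b_x^\dagger\hat b_y+\text{h.c.})\ge-4t_B^2/V .
$$

We use this to remove all hopping at edge sites. We also drop their repulsion with unpinned neighbors.

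The edge occupations are now conserved. Let $j$ edge sites be occupied, and let $a$ bonds join two pinned bosons. These cost at least $(a+j)V/4$.

The segments between pinned bosons have lengths $\ell_1,\dots,\ell_q$, which sum to $L-q$. Exactly $a$ of these lengths vanish. Removing the edge sites leaves an open chain of $\ell_i-2$ sites for each $\ell_i\ge3$. Joined as in Eq. (4), these chains have total length

$$
\sum_{\ell_i\ge3}(\ell_i-1)-1\le L-2q-1+a .
$$

Apart from the $U_{II}$ term, the energy is therefore at least

$$
F(L-2q-1+a,\,N-q-j)+\tfrac V4(a+j)-8q\,t_B^2/V .
$$

By Eq. (5), the first term equals $F(L-2q-1,N-q)-aP-j\mu$. Since $P$ and $\mu$ are $O(t_B)$, the minimum for large $V$ is at $a=j=0$.

The frozen pattern of Eq. (12), with $q$ pinned bosons, attains this bound up to $O(t_B^2/V)$. Equations (5) and (7) evaluate it as

$$
F(L-2q-1,N-q)-E_0=q\,t_B(1+\cos k)-(q-1)\,\varepsilon(k)+O(t_B^2/V).\tag{17}
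$$

One impurity has $q=1$. Two impurities have either $q=2$, or $q=1$ with the extra energy $U_{II}$. Hard-core impurities have $q=m$. Equations (8) and (17) now give both claims. ∎

Thus a direct repulsion weakens the bipolaron only until the impurities move two sites apart. From then on the binding energy stays at $\varepsilon(k)$. By Eq. (16), breaking a larger cluster in two costs the same energy. The trial state that attains it is a piece of density wave inside the superfluid.

The sign of $U$ matters. On the opposite branch, equal-mass hard-core impurities have $E_{\rm Bip}=O(\tau^2/V+\tau^2/|U|)$, as shown in Appendix C.

At half filling $\varepsilon$ vanishes, and binding is decided at higher order.

**Theorem 3 (charge density wave).** *Let $L=2N$, and let $V/\tau$ and $|U|/\tau$ be large, with either sign of $U$. For hard-core impurities,*

$$
E_{\rm Bip}=-\frac{2t_B^2}{V^3}\max\{t_B^2-t_I^2,\,0\}+O\!\left(\frac{\tau^6}{V^5}+\frac{\tau^2}{|U|}\right).\tag{18}
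$$

*For $U_{II}=0$,*

$$
E_{\rm Bip}=-\frac{2t_B^2}{V}+O\!\left(\frac{\tau^4}{V^3}+\frac{\tau^2}{|U|}\right).\tag{19}
$$

*Proof.* By Eqs. (3) and (9), it suffices to take $U=+\infty$. Impurities then cannot cross bosons.

We use the standard map from exclusion to zero-range variables [12]. Call the $d_j\ge0$ sites between the $j$th boson and the next one a *cell*, so that $\sum_jd_j=N$. The state of a cell is its length together with the positions of its impurities. A boson hop moves an empty end site from one cell to the adjacent cell. An impurity hop acts within one cell.

Each impurity stays in its cell, so the separation $r$ of the two impurities, counted in cells, is conserved. At fixed $r$, the cell Hamiltonian and the original one have the same ground-state energy. Indeed, a positive ground state of either lifts to a positive eigenvector of the problem with one tagged boson. Hence

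$$
E^\infty_{\rm Bip}=\min_{0\le r\le N/2}W(r),\qquad W(r)=E_2^\infty(r)-2E_1^\infty+E_0 .
$$

Add the vanishing sum $\frac V2\sum_j(d_j-1)$ to the Hamiltonian. The energy of a cell becomes

$$
V\delta_{d_j,0}+\tfrac V2(d_j-1),
$$

plus $U_{II}$ if two impurities coincide. For $r=0$, assume for now that $U_{II}\le V/4$. Every cell then has a unique lowest state, with $d_j=1$, and a gap of at least $V/4$. The hopping terms act on neighboring cells and have norm $O(\tau)$.

By Appendix B, perturbation theory in the hopping converges for large $V/\tau$, uniformly in $N$. At order $p$, each bond between cells contributes at most $CV(C\tau/V)^p$, and this contribution depends only on the cells within distance $p$. In $W(r)$ all but $O(p)$ bonds cancel. The orders $p\ge p_0$ therefore sum to $O(\tau^{p_0}/V^{p_0-1})$, uniformly in $r$ and $N$.

A closed sequence of fewer than $N$ hops cannot wind around the ring. It moves each boson an even number of times and has even length. The first, third and fifth orders therefore vanish.

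At second order, the empty site of each impurity-free cell can move to either neighbor, which contributes $-2t_B^2/V$ per cell. These terms cancel in $W(r)$ for $r\ge1$. For $r=0$ they leave

$$
W(0)=U_{II}-2t_B^2/V+O(\tau^4/V^3).\tag{20}
$$

At fourth order, a connected process moves at most two bosons, and so involves at most three consecutive cells. The fourth-order energy is the sum over all three-cell windows minus the sum over all two-cell windows, each treated as an isolated system.

By Rayleigh-Schrödinger theory, a window contributes $c\,t_B^4/V^3$, where

$$
c=s^2-\sum_\alpha A_\alpha^2/z_\alpha .
$$

Here $s$ counts the states reached by one hop, each of which has energy $V$. The sum runs over the excited states $\alpha$ reached by two hops, with total amplitude $A_\alpha t_B^2$ and energy $z_\alpha V$.

Write o for a cell without an impurity and i for a cell with one, and let $\lambda=t_I/t_B$. Mirror images have equal coefficients.

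| Window | $s$ | $\sum_\alpha A_\alpha^2/z_\alpha$ | $c$ |
|---|---|---|---|
| oo | 2 | $0$ | $4$ |
| oi | 1 | $\lambda^2$ | $1-\lambda^2$ |
| ii | 0 | $0$ | $0$ |
| ooo | 4 | $4+4+2$ | $6$ |
| ooi | 3 | $4+\lambda^2$ | $5-\lambda^2$ |
| oio | 2 | $2+2\lambda^2$ | $2-2\lambda^2$ |
| ioi | 2 | $2\lambda^2$ | $4-2\lambda^2$ |
| oii | 1 | $\lambda^2$ | $1-\lambda^2$ |

Each term $\lambda^2$ comes from an empty site that enters an impurity cell and is then exchanged with the impurity. All other two-hop states have $A_\alpha=2$. Their cell lengths are $(0,1,2)$, $(2,1,0)$ and $(0,3,0)$ for ooo, $(0,1,2)$ for ooi, and $(0,3,0)$ for oio.

Counting windows gives, in units of $t_B^4/V^3$,

$$
\begin{aligned}
W^{(4)}(1)&=2(c_{\rm ooo}-c_{\rm ooi}-c_{\rm oio}+c_{\rm oii})-(c_{\rm oo}-2c_{\rm oi}+c_{\rm ii})=-2(1-\lambda^2),\\
W^{(4)}(2)&=c_{\rm ooo}-2c_{\rm ooi}+c_{\rm ioi}=0 .
\end{aligned}\tag{21}
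$$

For $r\ge3$ no window contains both impurities, so $W^{(4)}(r)=0$.

If $U_{II}=0$, the minimum of $W$ is at $r=0$, and Eq. (20) gives Eq. (19). If $U_{II}=\infty$, then $W(0)$ is at least its value at $U_{II}=V/4$, which is positive and of order $V$. Minimizing over $r\ge1$ gives Eq. (18). ∎

For any fixed $t_I<t_B$, hard-core impurities therefore bind in the CDW when $V$ is large and $|U|\gg V^3/t_B^2$. At infinite coupling they occupy consecutive holes of the density wave. The equal-mass case studied in Ref. [6] is exactly where this leading attraction vanishes.

## VI. Conclusions

We have proved that strongly coupled impurities form bipolarons in the thermodynamic limit, in both phases of the hard-core extended Bose-Hubbard chain. For large $V$, Eqs. (15) and (19) give the energy of the soft-core bipolaron on the trapping branch and at half filling.

The binding does not require an induced contact attraction. In the superfluid, hard-core impurities bind for any mass ratio at large $V$, and for equal masses at every $V>0$ once $\nu$ is small. In the deep CDW they bind when they are heavier than the bosons. These are the regimes in which to look for hard-core pairs with Rydberg-dressed atoms.

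Our conditions on $|U|$ are sufficient ones, and we have not located the critical coupling. The results therefore do not conflict with the data of Ref. [6] at moderate coupling. Whether equal-mass hard-core impurities bind in the CDW, at an order beyond Eq. (18), remains open.

## Appendix A: Energy of the open chain

Here we derive Eqs. (5)–(7). Boundary energies of this chain are a standard application of the Bethe ansatz [13,14]. We give the argument because we need the true ground state and a controlled error.

**Bethe equations.** Put $v=V/t_B$ and define

$$
\begin{aligned}
&s(k,p)=1+e^{i(k+p)}+ve^{ik}, &&\delta(k)=\arg\left(1+\tfrac h{t_B}e^{ik}\right),\\
&\vartheta(k,p)=2\arg(v+e^{-ik}+e^{ip}), &&\Theta(k,p)=k-p+\vartheta(k,p).
\end{aligned}
$$

We use the following known solutions, written for boson positions $x_1<x_2<\cdots$.

On the ring [13], antisymmetrize $\prod_{l<l'}s(k_l,k_{l'})\prod_le^{ik_lx_l}$ over permutations of the momenta, and require

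$$
Lk_j=2\pi\left(j-\tfrac{N+1}2\right)+\sum_l\Theta(k_j,k_l),\qquad j=1,\dots,N.
$$

On the open chain [14], antisymmetrize

$$
\prod_{l<l'}s(k_l,k_{l'})\,s(-k_l,k_{l'})\,e^{-ik_{l'}}\prod_l\left(1+\tfrac h{t_B}e^{-ik_l}\right)e^{ik_lx_l}
$$

over permutations and sign changes, and require

$$
2(\ell+1)k_j=2\pi j+4\delta(k_j)+\sum_{l\ne j}[\Theta(k_j,k_l)+\Theta(k_j,-k_l)],\qquad j=1,\dots,M.
$$

In each case the resulting vector, if nonzero, is an eigenvector with energy $-2t_B\sum_j\cos k_j$.

Extend the open-chain roots by $k_0=0$ and $k_{-j}=-k_j$. For root sets symmetric about zero, both systems take the form

$$
(1-\rho)k_j=2\pi\rho u_j+\frac\rho{\mathcal N}\sum_l\vartheta(k_j,k_l)+\eta\,\phi(k_j).\tag{A1}
$$

Here $\rho=\mathcal N/\Lambda$ and $\eta=1/\Lambda$, and the $u_j$ are the midpoints of $\mathcal N$ equal parts of $[-\frac12,\frac12]$. For the ring, $\Lambda=L$, $\mathcal N=N$ and $\phi=0$. For the open chain,

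$$
\Lambda=2\ell+2,\qquad \mathcal N=2M+1,\qquad \phi(k)=4\delta(k)-\Theta(k,0)-\Theta(k,-k).
$$

**Existence of the roots.** Divide Eq. (A1) by $1-\rho$. For large $L$, the right side is a contraction in the maximum norm, and it preserves symmetry about zero. To check this, note that each partial derivative of $\vartheta$ is bounded by $2/|v+e^{-ik}+e^{ip}|$.

- In the strongly repulsive regime this bound is at most $1/3$. The Lipschitz constant is at most $2/3+O(\eta)$ for all real roots.
- In the dilute regime, restrict to $|k_j|\le1$. The bound is then below $2$, and $\delta$ is smooth because $h>-t_B$. The image satisfies $|k_j|\le2\pi/9+O(\eta)$, and the Lipschitz constant is at most $4/9+O(\eta)$.

These estimates are uniform along the path that first takes $h$ to $0$ and then takes $v$ to $\infty$. The roots are real analytic along each part of this path.

**Identification of the ground state.** We continue from $v=\infty$, as in Ref. [15]. There, with $h=0$, the Bethe vectors divided by their leading power of $v$ are proportional to

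$$
\det\left[e^{ik_j(x_l-l)}\right],\quad k_j=\frac{2\pi(j-\frac{N+1}2)}{L-N},
\qquad\text{and}\qquad
\det\left[\sin k_j(x_l-l+1)\right],\quad k_j=\frac{\pi j}{\ell-M+2}.
$$

These are filled Fermi seas in the usual hard-rod coordinates [16]. They vanish when two bosons are adjacent. Otherwise they are nonzero and have a constant phase, so they are the unique hard-rod ground states.

At fixed $L$, the part of the spectrum that stays bounded as $v\to\infty$ converges to the hard-rod spectrum. The Bethe energy therefore equals the ground-state energy for all sufficiently large $v$. Both are real analytic, so they agree for all $v$ on the path. The same argument applies to a small interval of $h$ around zero at large $v$, and analyticity in $(v,h)$ extends the equality to the whole regime.

**Large-size expansion.** The same contraction gives a unique odd solution of

$$
(1-\rho)\kappa(u)=2\pi\rho u+\rho\int_{-1/2}^{1/2}\vartheta(\kappa(u),\kappa(u'))\,du'+\eta\,\phi(\kappa(u)).\tag{A2}
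$$

By the implicit function theorem, $\kappa$ is smooth in $u$, $\rho$ and $\eta$. It is also smooth in $1/v$ near $v=\infty$.

By the midpoint rule, the numbers $\kappa(u_j)$ solve Eq. (A1) up to $O(L^{-2})$. Contraction then gives $k_j=\kappa(u_j)+O(L^{-2})$. Applying the midpoint rule once more,

$$
-2t_B\sum_j\cos k_j=\Lambda\,e(\rho,\eta)+O(1/L),\qquad
e(\rho,\eta)=-2t_B\rho\int_{-1/2}^{1/2}\cos\kappa(u)\,du .
$$

Write $e(\rho)=e(\rho,0)$ and $R_h=\frac12\partial_\eta e(n_B,0)$. For the open chain, the extended sum counts each root twice and includes $k_0$. Hence, up to terms that vanish as $L\to\infty$,

$$
E_0=L\,e(N/L),\qquad
F(\ell,M;h)=(\ell+1)\,e\!\left(\frac{M+1/2}{\ell+1}\right)+t_B+R_h .\tag{A3}
$$

A Taylor expansion with $\mu=e'(n_B)$ and $P=n_B\mu-e(n_B)$ gives Eq. (5).

Since $\vartheta(0,0)=\phi(0)=0$, Eq. (A2) at $\eta=0$ gives $\kappa=2\pi\rho u+O(\rho^2)$ and $\partial_\eta\kappa=O(\rho)$. Thus

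$$
e(\rho)=-2t_B\rho+\tfrac{\pi^2}3t_B\rho^3+O(\rho^4),\qquad \partial_\eta e=O(\rho^3).
$$

As $e$ is smooth at $\rho=0$, this proves Eq. (6).

At $v=\infty$ and $h=0$ we have $\vartheta=0$ and $\phi(k)=-3k$, so

$$
e(\rho,\eta)=-\frac{2t_B}\pi(1-\rho+3\eta)\sin\frac{\pi\rho}{1-\rho+3\eta}.
$$

Differentiation gives Eq. (7). Smoothness in $1/v$ gives its error term.

## Appendix B: Convergence of the strong-coupling series

We use the Kirkwood-Thomas method [17], in the form developed in Refs. [18,19].

Consider a ring of finite-dimensional cells with Hamiltonian $\hat K+z\sum_b\hat T_b$. Here $\hat K$ is a sum of single-cell terms, each with a unique zero-energy state $|0\rangle$ and a gap of at least $\gamma$. Each $\hat T_b$ acts on the two cells of bond $b$ and has norm at most $\omega$.

In Theorem 3 we cut off the cell lengths at $d_j\le N$, subtract the lowest energy of each cell, and attach the impurity hopping in a cell to one of its bonds. Then $\gamma=V/4$ and $\omega=4\tau$.

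For a nonempty set $X$ of cells, let $a_X$ be a vector on $X$ in which every cell is excited. The operators $\hat A_X=|a_X\rangle\langle0_X|$ commute, and the product of two with overlapping sets vanishes. With $\hat A=\sum_X\hat A_X$, the vector $e^{\hat A}|0\rangle$ is an eigenvector exactly when

$$
\hat Ka_X=-z\sum_b\left(e^{-\hat A}\hat T_be^{\hat A}|0\rangle\right)_X\quad\text{for all }X.\tag{B1}
$$

The subscript selects the component excited precisely on $X$. The eigenvalue is $\sum_bE_b(z)$, where $E_b(z)=z\langle0|\hat T_be^{\hat A}|0\rangle$.

Use the norm $\|a\|=\gamma^{-1}\max_j\sum_{X\ni j}\|\hat Ka_X\|$. It satisfies $\sum_{X\ni j}|X|\,\|a_X\|\le\|a\|$.

Only sets that meet $b$ contribute to $e^{-\hat A}\hat T_be^{\hat A}$, with at most two on each side of $\hat T_b$. A term with sets $X_1,\dots,X_q$ has norm at most $\omega\prod_i\|a_{X_i}\|$. It has at most four components $X$, all contained in $b\cup X_1\cup\dots\cup X_q$.

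Now sum over the components that contain a given cell $j$. Either $j\in b$, which leaves two choices of $b$, or $j\in X_i$ for some $i$, which leaves at most $2|X_i|$ choices. In the second case, the factor $|X_i|$ is absorbed by the norm. The sum over each remaining set is at most $2\|a\|$.

Equation (B1) is therefore a fixed-point equation for a polynomial map. On the unit ball, its norm and Lipschitz constant are at most $C|z|\omega/\gamma$, with $C$ an absolute constant. For $|z|\le\gamma/(2C\omega)$ it has a solution analytic in $z$, and $E_b(z)=O(\gamma)$.

Cauchy's estimate bounds the order-$p$ coefficient of $E_b$ by a constant times $\gamma(2C\omega/\gamma)^p$. Iterating Eq. (B1) shows that this coefficient contains only connected products of $p$ hopping terms. In particular, it depends only on the cells within distance $p$ of $b$.

For small $z$, this eigenvalue continues the simple ground level of $\hat K$, which lies in the sector $\sum_jd_j=N$. The ground-state energy of that sector is real analytic for $z>0$. If $\omega<\gamma/(2C)$, the two therefore agree up to $z=1$.

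## Appendix C: Cases without leading-order binding

Take hard-core impurities with $t_I=t_B$ and $U=+\infty$. All $N+m$ particles then have the same hopping and cannot cross. Let $g_j$ be the number of empty sites between consecutive particles. The only trace of the impurities is that the potential $V\delta_{g_j,0}$ is absent for the spacings next to them.

At $V=0$ this trace disappears. Then $E_m^\infty$ is the energy of $N+m$ free hard-core bosons,

$$
E_m^\infty=-2t_B\,\frac{\sin[\pi(N+m)/L]}{\sin(\pi/L)} .
$$

Its second difference in $m$ is $O(1/L)$, so $E^\infty_{\rm Bip}=0$ at every filling.

Now let $V$ be large and $n_B<1/2$, which is the branch opposite to trapping. The number of spacings without a potential is $s=2$ for one impurity, and $s=3$ or $4$ for two. Lengthen each of these spacings by one site. The result is the pure bath with $N+m$ bosons on $L+s$ sites, with $s$ given spacings constrained to be nonzero.

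This constraint cannot lower the energy, and it raises the energy by at most $O(t_B^2/V)$. To see this, note that a given spacing of the pure bath vanishes with probability $p=\partial_VE_0/N$. Concavity in $V$ and Eq. (A3) give

$$
p\le\frac{2[E_0(V)-E_0(V/2)]}{NV}=O(t_B^2/V^2).
$$

Let $\hat Q$ impose the constraint. Only a bounded number of hopping terms connect the ranges of $\hat Q$ and $1-\hat Q$, so

$$
\langle\hat Q\psi_0|\hat H_B-E_0|\hat Q\psi_0\rangle
=-\langle\hat Q\psi_0|\hat H_B|(1-\hat Q)\psi_0\rangle=O(t_B\sqrt p),
$$

while $\|\hat Q\psi_0\|^2\ge1-sp$.

It follows that $E_m^\infty=E_0+m\mu-sP+O(t_B^2/V)$ for the best value of $s$. Since $P>0$, this value is $s=2m$. The leading terms cancel in Eq. (2), and Eq. (9) gives $E_{\rm Bip}=O(\tau^2/V+\tau^2/|U|)$.
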